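% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\parskip=6pt

\define\ce{{\Cal E}}
\define\cf{{\Cal F}}
\define\cg{{\Cal G}}
\define\ci{{\Cal I}}
\define\cn{{\Cal N}}
\define\co{{\Cal O}}
\define\cv{{\Cal V}}
\define\pp{{\Bbb P}}
\define\zz{{\Bbb Z}}
\define\pic{\operatorname{Pic}}
\define\rk{\operatorname{rank}}

\topmatter

\title A direct proof of the classification of ample vector bundles of $c_r$-sectional genus two and three
\endtitle

\abstract
Let $\ce$ be an ample vector bundle of rank $r$ on an $n$-dimensional compact complex manifold $X$, where $1<r<n-1$. Fukuma and Ishihara classified the pairs with $g(X,\ce)=2$ for $\ce$ having a regular section, and those with $g(X,\ce)=3$ for spanned $\ce$. We prove both theorems by one argument, which turns on the nefness of a single adjoint bundle. It uses no classification by sectional genus and no classification of bundles with a given zero locus.
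\endabstract

\endtopmatter

\document

\subhead Introduction
\endsubhead

This paper gives a new proof of the main results of \cite{FI}. For an ample vector bundle $\ce$ of rank $r<n$ on a compact complex manifold $X$ of dimension $n$, Ishihara \cite{I} introduced the $c_r$-sectional genus $g(X,\ce)$, which is given by
$$2g(X,\ce)-2=AL^{n-r-1}c_r(\ce),\qquad L:=\det\ce,\quad A:=K_X+(n-r)L,$$
and he determined the pairs with $g(X,\ce)\le1$. For $1<r<n-1$, Fukuma and Ishihara \cite{FI, Theorems 2.1 and 2.3} settled the case $g(X,\ce)=2$ when $\ce$ has a regular section, and the case $g(X,\ce)=3$ when $\ce$ is spanned.

Their proof restricts $\ce$ to the zero locus $Z$ of a section and takes $(Z,\ce_Z)$ from the lists of Fujita \cite{Fj3} and of Biancofiore, Lanteri and Livorni \cite{BiLL}, fifteen entries in all. Each entry is then extended to $X$ or excluded. This uses further classification theorems, due to Lanteri and Maeda \cite{LM1}, \cite{LM2}, to Peternell, Szurek and Wi\'sniewski \cite{PSW}, and to Fujita \cite{Fj1}. Pairs $(X,\ce)$ of large nef value were classified later in \cite{O} and \cite{AN}.

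We use none of these classifications. Instead we ask whether $2A-L$ is nef. If it is nef and numerically nontrivial, the Hodge index theorem makes the degree of $(Z,L_Z)$ too small for the determinant of an ample bundle. If it is numerically trivial, then $X$ is a Del Pezzo $4$-fold, and two $(-1)$-curves on $Z$ force $\ce$ to split. If it is not nef, then $X$ has an extremal ray of length at least $n$, which gives $\pp^6$ and the projective bundles over curves.

In Section 1 we state the general theorems that we quote, and we prove a lemma on $h^0(\det\ce)$. In Section 2 we treat the cases $g(X,\ce)=2$ and $g(X,\ce)=3$ together. The origins of the individual steps are recorded in (2.3).

\subhead 1. Preliminaries
\endsubhead

Varieties are complex, irreducible and reduced. Line bundles are written additively, $\equiv$ is numerical equivalence, and $\rho(X)$ is the Picard number. The bundle $\pp(\ce)$ parametrizes one-dimensional quotients, and $H(\ce)$ is its tautological line bundle. A compact complex manifold carrying an ample vector bundle is projective.

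We use two elementary facts freely. First, an ample bundle of rank $r$ on $\pp^1$ has degree at least $r$, with equality only for $\co(1)^{\oplus r}$. Thus $(\det\ce)C\ge\rk\ce$ if $\ce$ is ample and $C$ is a rational curve. Second, a Fano manifold has irregularity zero, and its numerically trivial line bundles are trivial.

\definition{Definition 1.1}
Let $\ce$ be an ample vector bundle of rank $r<n$ on a projective $n$-fold $X$. We say that $\ce$ has the property $(\ast)$ if the zero scheme $Z$ of some section of $\ce$ is smooth of dimension $n-r$.
\enddefinition

\example{Remark 1.2}
In this situation $Z$ has class $c_r(\ce)$ and normal bundle $\ce_Z$. Hence $K_Z=(K_X+\det\ce)_Z$, and $g(X,\ce)$ is the sectional genus of $(Z,\det\ce_Z)$. If $\ce$ is spanned, a general section gives $(\ast)$.
\endexample

\proclaim{Proposition 1.3}
Assume $(\ast)$. The restriction $H^i(X,\zz)\to H^i(Z,\zz)$ is bijective for $i<n-r$. For $i=n-r$ it is injective with torsion free cokernel.
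\endproclaim

\demo{Proof}
This is Sommese's Lefschetz theorem \cite{S}; see \cite{LM1, Theorem 1.3}. \qed
\enddemo

\proclaim{Proposition 1.4}
Let $c_i$ be the Chern classes of an ample vector bundle of rank at least $2$ on a projective manifold $Y$ of dimension $k$, and let $D$ be an ample line bundle on $Y$.
\roster
\item If $k=2$, then $c_2>0$ and $c_1^2-c_2>0$.
\item If $k\ge3$, then $(c_1^3-2c_1c_2+c_3)D^{k-3}>0$, $(c_1c_2-c_3)D^{k-3}>0$ and $c_3D^{k-3}\ge0$. In particular $c_1^k\ge3$.
\endroster
\endproclaim

\demo{Proof}
These are cases of the positivity of Schur polynomials \cite{FuL, Theorem I}. For the last assertion take $D=c_1$ and write $c_1^3=(c_1^3-2c_1c_2+c_3)+2(c_1c_2-c_3)+c_3$. \qed
\enddemo

\proclaim{Proposition 1.5}
Let $L$ be an ample line bundle on a projective manifold $X$ of dimension $n$. Suppose that $K_X+tL$ is not nef for some $t>0$.
\roster
\item There is an extremal ray $R$ with $(K_X+tL)R<0$. Its length $\ell$, the minimum of $-K_XC$ over the rational curves $C$ in $R$, is at most $n+1$.
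\item There is a morphism $\pi:X\to B$ with connected fibers onto a normal projective variety which contracts exactly the curves in $R$.
\item Every fiber of $\pi$ of positive dimension has dimension at least $\ell-1$, and at least $\ell$ if $\pi$ is birational.
\endroster
\endproclaim

\demo{Proof}
For the cone and contraction theorems (1) and (2), see \cite{KM, Theorems 1.24 and 3.7}. The Ionescu--Wi\'sniewski inequality \cite{W, Theorem 1.1} gives (3). \qed
\enddemo

\proclaim{Proposition 1.6}
Let $H$ be an ample line bundle on a projective variety $Y$ of dimension $k$.
\roster
\item If $H^k=1$ and $h^0(H)\ge k+1$, then $(Y,H)\simeq(\pp^k,\co(1))$.
\item If $Y$ is smooth and $K_Y+(k+1)H\equiv0$, then $(Y,H)\simeq(\pp^k,\co(1))$.
\item A vector bundle on $\pp^k$ which is trivial on every line is trivial.
\endroster
\endproclaim

\demo{Proof}
See \cite{KO} for (1) and (2), and \cite{OSS, Chap.~I, (3.2.1)} for (3). \qed
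\enddemo

\proclaim{Lemma 1.7}
Let $\ce$ be an ample and spanned vector bundle of rank $r$ on a projective manifold $Y$ of dimension $k$. Then $h^0(\ce)\ge r+k$ and $h^0(\det\ce)\ge rk+1$.
\endproclaim

\demo{Proof}
Since $H(\ce)$ is ample and spanned, some subspace $V\subset H^0(\ce)$ of dimension $r+k$ defines a finite morphism $\pp(\ce)\to\pp^{r+k-1}$. Let $s_1,\dots,s_r\in V$ be linearly independent. Their common zero set in $\pp(\ce)$ has dimension $k-1$, so it misses the fiber over some $y\in Y$. Then $s_1(y),\dots,s_r(y)$ is a basis of the fiber of $\ce$ at $y$. Hence the kernel of $\bigwedge^rV\to H^0(\det\ce)$ meets the cone of decomposable vectors only at $0$. This cone has dimension $rk+1$, so the kernel has codimension at least $rk+1$. \qed
\enddemo

\subhead 2. The cases $g(X,\ce)=2$ and $g(X,\ce)=3$
\endsubhead

Throughout this section $X$ is a compact complex manifold of dimension $n$, and $\ce$ is an ample vector bundle on $X$ of rank $r$ with $1<r<n-1$.

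\proclaim{Theorem 2.1} {\rm(\cite{FI, Theorem 2.1})}
Suppose that $\ce$ has the property $(\ast)$ and $g(X,\ce)=2$. Then one of the following holds:
\roster
\item"(i)" $n=4$ and $\ce\simeq A^{\oplus2}$, where $A$ is ample, $K_X=-3A$ and $A^4=1$; that is, $(X,A)$ is a Del Pezzo $4$-fold of degree $1$;
\item"(ii)" $(X,\ce)\simeq(\pp_B(\cf),H(\cf)\otimes\pi^*\cg)$ with $\rk\cf=4$, $\rk\cg=2$ and $c_1(\cf)+2c_1(\cg)=1$;
\item"(iii)" $(X,\ce)\simeq(\pp_B(\cf),H(\cf)\otimes\pi^*\cg)$ with $\rk\cf=5$, $\rk\cg=3$ and $3c_1(\cf)+5c_1(\cg)=1$.
\endroster
In {\rm(ii)} and {\rm(iii)}, $\cf$ and $\cg$ are vector bundles on an elliptic curve $B$, and $\pi$ is the projection to $B$.
\endproclaim

\proclaim{Theorem 2.2} {\rm(\cite{FI, Theorem 2.3})}
Suppose that $\ce$ is spanned and $g(X,\ce)=3$. Then one of the following holds:
\roster
\item"(i)" $(X,\ce)\simeq(\pp^6,\co(1)^{\oplus4})$;
\item"(ii)" $(X,\ce)\simeq(\pp^1\times\pp^3,\co(1,1)^{\oplus2})$;
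\item"(iii)" $\ce\simeq f^*\co(1)^{\oplus2}$ for a double covering $f:X\to\pp^4$ branched along a quartic.
\endroster
\endproclaim

\demo{Proof of Theorems 2.1 and 2.2}
Take $Z$ as in (1.1); it is connected by (1.3). We put $g:=g(X,\ce)\in\{2,3\}$, $m:=n-r\ge2$, and
$$L:=\det\ce,\qquad A:=K_X+mL,\qquad M:=2A-L=2K_X+(2m-1)L.$$

\noindent(I) The case in which $M$ is nef.

Here $2A=M+L$ is ample.

(I-1) {\it We have $M\equiv0$.}

For divisors on $X$ put $\langle D,D'\rangle:=DD'L^{m-2}Z$. By (1.3), numerical classes of divisors on $X$ inject into those on $Z$. So this form has signature $(1,\rho(X)-1)$, by the Hodge index theorem on $Z$. We have $\langle A,L\rangle=2g-2$, and we put $d:=\langle L,L\rangle=L_Z^m$.

Suppose that $M\not\equiv0$. Since $M$ is nef, $\langle M,M\rangle\ge0$ and $\langle M,A\rangle\ge0$. The form is negative definite on $A^\perp$, so
$$0<\langle M,A\rangle=2\langle A,A\rangle-(2g-2).$$
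Thus $\langle A,A\rangle\ge g$, and
$$gd\le\langle A,A\rangle\langle L,L\rangle\le\langle A,L\rangle^2=(2g-2)^2.\tag a$$

Let $g=3$. Then (a) gives $d\le5$. General members of $|L_Z|$, $m-1$ in number, cut out a smooth curve $C$ of genus $3$ with $\deg L_C=d$. Each cut lowers $h^0(L)$ by at most one, so (1.7) gives
$$h^0(L_C)\ge rm+1-(m-1)\ge4.$$
As $h^0(K_C)=3$, the bundle $L_C$ is nonspecial. Hence $d=h^0(L_C)+2\ge6$, a contradiction.

Let $g=2$. Then (a) gives $d\le2$. By (1.4) for $\ce_Z$ we get $m=2$, $d=2$ and $c_2(\ce_Z)=1$. Now equality holds throughout (a), so $A\equiv L$, that is, $-K_X\equiv L$. Hence $X$ is Fano and $K_Z=0$, and $h^1(\co_Z)=0$ by (1.3). So $\chi(\co_Z)=2$. By ampleness $h^2(\ce_Z)=h^0(\ce_Z^\vee)=0$, and Riemann--Roch gives
$$h^0(\ce_Z)\ge 2r+d/2-c_2(\ce_Z)=2r\ge r+2.$$
But $\pp(\ce_Z)$ has dimension $r+1$, and $H(\ce_Z)^{r+1}=d-c_2(\ce_Z)=1$. By (1.6;1) it is a projective space. This is absurd, since its Picard number is at least $2$.

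(I-2) {\it We have $(n,r)=(4,2)$, $K_X=-3A$ and $L=2A$.}

By (I-1), $L\equiv2A$ and $K_X\equiv-(2m-1)A$. So $X$ is Fano, and both relations hold in $\pic X$. It follows that
$$K_Z=-(2m-3)A_Z,\qquad 2^{m-1}A_Z^m=2g-2\le4.$$
If $m\ge3$, then $m=3$ and $A_Z^3=1$. This gives $2g(Z,A_Z)-2=(K_Z+2A_Z)A_Z^2=-1$, which is impossible. Hence $m=2$, and $Z$ is a Del Pezzo surface with $-K_Z=A_Z$ and $K_Z^2=g-1\le2$. Such a surface contains a $(-1)$-curve $\Gamma_1$, and $r\le L\Gamma_1=2$.

(I-3) {\it The bundle $\cv:=\ce\otimes\co_X(-A)$ has $h^0(\cv)\ge2$.}

By Kodaira vanishing and Serre duality, $\chi(tA)$ is $0$ for $t=-1,-2$ and is $1$ for $t=0,-3$. Hence $\chi(tA)=A^4\binom{t+3}4+\binom{t+2}2$, and $h^0(A)=A^4+3$. On $Z$ we have $h^0(A_Z)=K_Z^2+1=g$. Since $\cv\simeq\ce^\vee\otimes\co_X(A)$, the Koszul complex of the section defining $Z$ gives
$$0\to\co_X(-A)\to\cv\to\ci_Z(A)\to0.$$
As $h^1(-A)=0$, we get $h^0(\cv)\ge h^0(A)-h^0(A_Z)=A^4+3-g$. By (1.4;2),
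$$0<(L^3-2Lc_2(\ce))A=8A^4-4(g-1).$$
For $g=2$ or $3$ this implies $A^4\ge g-1$, and so $h^0(\cv)\ge2$.

(I-4) {\it The bundle $\cv$ is trivial.}

Put $k:=2/K_Z^2\in\{1,2\}$. The class $-kK_Z-\Gamma_1$ has square $-1$ and anticanonical degree $1$. It is effective by Riemann--Roch, so it is the class of a $(-1)$-curve $\Gamma_2$. Since $\Gamma_1\Gamma_2=k+1>0$, the curve $\Gamma:=\Gamma_1+\Gamma_2\in|kA_Z|$ is reduced and connected. It is a local complete intersection in $X$, and its normal bundle $\cn$ is an extension
$$0\to\co_\Gamma(kA)\to\cn\to\ce_\Gamma\to0.$$
Thus $\cn$ is ample on each $\Gamma_i$. On the other hand $\cv$ is trivial on each $\Gamma_i$, because $A\Gamma_i=1$ and $\ce_{\Gamma_i}$ is ample of rank $2$ and degree $2$. Therefore
$$H^0(\cv\otimes\ci_\Gamma^j/\ci_\Gamma^{j+1})=H^0(\Gamma,\cv_\Gamma\otimes S^j\cn^\vee)=0\quad\text{for all }j\ge1.$$

Fix $x\in\Gamma_1\cap\Gamma_2$. A section of $\cv$ which vanishes at $x$ vanishes on both $\Gamma_i$. By the last formula it then vanishes to every order along $\Gamma$, so it is zero. Hence the two independent sections $s_1,s_2$ given by (I-3) are independent at $x$. Then $s_1\wedge s_2\in H^0(\det\cv)=H^0(\co_X)$ is a nonzero constant, and $\cv$ is trivial.

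Thus $\ce\simeq A^{\oplus2}$, and $A^4=A^2Z=g-1$. For $g=2$ this is (2.1; i). For $g=3$ the bundle $A$ is spanned, $h^0(A)=5$ and $A^4=2$. So $|A|$ defines a double covering of $\pp^4$, whose branch divisor is a quartic because $K_X=-3A$. This is (2.2; iii).

\noindent(II) The case in which $M$ is not nef.

Apply (1.5) with $t=m-1/2$, and take a rational curve $C$ in $R$ with $-K_XC=\ell$. Since $n=m+r$, we have
$$2\ell>(2m-1)LC=(2n-3)+(2m-3)(r-1)+(2m-1)(LC-r).\tag b$$
The right side is at least $2n-2$, so $\ell\ge n$. By (1.5;3), either $B$ is a point, or $B$ is a smooth curve and $\ell=n$.

(II-1) {\it If $B$ is a point, we get\/} (2.2; i).

Here $\rho(X)=1$. Write $A\equiv aH$ and $L\equiv bH$, where $H$ is an ample generator of $\pic X$ modulo numerical equivalence. Then $ab^{m-1}H_Z^m=2g-2\in\{2,4\}$, so $a\ge1$. Also $b>2a$, since $M$ is not nef. This forces $g=3$, $m=2$, $a=1$ and $b=4$. Hence $K_X\equiv-7H$, and
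$$7HC=\ell\le r+3\le LC+3=4HC+3.$$
So $HC=1$, $r=4$ and $n=6$. By (1.6;2), $(X,H)\simeq(\pp^6,\co(1))$. On every line $\ce$ has rank $4$ and degree $4$, so $\ce\simeq\co(1)^{\oplus4}$ by (1.6;3).

(II-2) {\it If $B$ is a curve, then $m=2$, $r\le3$, and $(X,\ce)\simeq(\pp_B(\cf),H(\cf)\otimes\pi^*\cg)$ for some vector bundles $\cf$ and $\cg$ on $B$.}

With $\ell=n$, inequality (b) gives $m=2$, $r\le3$ and $LC=r$. The class of a fiber of $\pi$ is nonzero on $Z$ by (1.3), so the surface $Z$ maps onto $B$. Let $\gamma$ be any irreducible component of a fiber of $\pi|_Z$. Its class in $X$ is proportional to that of $C$, so
$$K_Z\gamma=(K_X+L)\gamma=-\frac2rL\gamma<0.$$
Since $\gamma^2\le0$, adjunction shows that $\gamma\simeq\pp^1$. Then $L\gamma\ge r$, so $K_Z\gamma\le-2$. As $K_Z\gamma+\gamma^2=-2$, we get $\gamma^2=0$ and $L\gamma=r$. Hence the Stein factorization of $\pi|_Z$ makes $Z$ a geometrically ruled surface, and $b_2(Z)=2$.

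Since $\rho(X)\ge2$, it follows from (1.3) that $\rho(X)=b_2(X)=2$ and that $H^2(X,\zz)\to H^2(Z,\zz)$ is bijective. So the class of a section of the ruling comes from a line bundle $H$ on $X$, and $H\gamma=1$. As $\gamma$ spans $R$, both $K_X+nH$ and $L-rH$ are numerically trivial on every fiber $F$ of $\pi$. In particular $H_F$ is ample.

By (1.6;2), $(F,H_F)\simeq(\pp^{n-1},\co(1))$ for general $F$. Therefore every fiber has $H^{n-1}F=1$, and so is irreducible and reduced. Every fiber also has $h^0(H_F)\ge n$, by semicontinuity. By (1.6;1) all fibers are $(\pp^{n-1},\co(1))$, hence $(X,H)\simeq(\pp_B(\cf),H(\cf))$ with $\cf:=\pi_*H$. On every line in a fiber, $\ce$ has degree $r$. So $\ce\otimes\co_X(-H)$ is trivial on all fibers by (1.6;3), and it is the pull-back of a vector bundle $\cg$ on $B$.

(II-3) {\it The pairs in\/} (II-2) {\it give the remaining cases.}

Put $\delta:=\deg(\cf\otimes\cg)=rc_1(\cf)+nc_1(\cg)$. We have $n=r+2$, $H^n=c_1(\cf)$ and
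$$\gather
K_X\equiv-nH+(2g(B)-2+c_1(\cf))F,\\
L\equiv rH+c_1(\cg)F,\qquad c_r(\ce)\equiv H^r+c_1(\cg)H^{r-1}F.
\endgather$$
These give $L^2c_r(\ce)=r\delta$, so that $\delta>0$, and
$$2g-2=(K_X+2L)Lc_r(\ce)=2r(g(B)-1)+(r-1)\delta.\tag c$$
Since $2g-2\le4$, we get $g(B)\le1$.

Suppose that $g(B)=0$, and write $\cf=\bigoplus\co(a_i)$ and $\cg=\bigoplus\co(b_j)$. On the section of $\pi$ defined by $\cf\to\co(a_i)$, the bundle $\ce$ restricts to $\bigoplus_j\co(a_i+b_j)$. Hence $a_i+b_j\ge1$ for all $i,j$, and $\delta\ge r(r+2)$. By (c),
$$4\ge2g-2\ge r(r^2+r-4)\ge4.$$
So $g=3$, $r=2$, and $a_i+b_j=1$ for all $i,j$. This is (2.2; ii).

Suppose that $g(B)=1$ and $g=2$. Then (c) gives $(r,\delta)=(2,2)$ or $(3,1)$. These are (2.1; ii) and (2.1; iii).

Suppose finally that $g(B)=1$ and $g=3$. Then $\chi(\cf\otimes\cg)=\delta\le4$ by (c), while $h^0(\cf\otimes\cg)=h^0(\ce)\ge n+r\ge6$ by (1.7). So $h^1(\cf\otimes\cg)>0$, and Serre duality gives a nonzero map $\cf\to\cg^\vee$. Let $\cf'$ be its image, of rank $k$, and let $\cg'$ be the image of the dual map $\cg\to(\cf')^\vee$. Then $\cg'$ has rank $k$, so $c_1(\cf')+c_1(\cg')\le0$. On the $k$-fold $Y:=\pp_B(\cf')\subset X$, the bundle $(H\otimes\pi^*\cg')_Y$ is a quotient of $\ce_Y$, so it is ample. But its determinant has top self-intersection
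$$(kH+c_1(\cg')F)^kY=k^k(c_1(\cf')+c_1(\cg'))\le0.$$
This contradiction excludes the last case, and both theorems are proved. \qed
\enddemo

\example{Remark 2.3}
We indicate what is taken from earlier work.

(2.3.1) Comparing the length of an extremal ray with $(\det\ce)C\ge r$ is Ishihara's method for $g(X,\ce)\le1$; see \cite{I, Theorems 1.5 and 1.7}. The polarization $K_X+2\det\ce$ of the Del Pezzo $4$-folds appears in \cite{FI, (2.1.4)}. For $r=2$, formula (c) and the estimate over $\pp^1$ appear in \cite{FI, (2.3.3)}. What replaces the lists of \cite{Fj3} and \cite{BiLL} here is the choice of $M$, for which (a) and (b) are both strong enough.

(2.3.2) In (II-2), extending a line bundle from $Z$ by the Lefschetz theorem follows Lanteri and Maeda \cite{LM1}, \cite{LM2}. The passage from the general fiber to all fibers is Fujita's argument \cite{Fj2}. The exclusion of the K3 surface in (I-1) is a $\Delta$-genus argument in Fujita's manner (cf. \cite{Fj3}).

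(2.3.3) The count of decomposable vectors in (1.7) is the classical one behind the Castelnuovo--de Franchis inequality, and no novelty is claimed for that lemma. Bounding sections by means of an ample normal bundle, as in (I-4), is also a classical device (cf. \cite{H}).
\endexample

\Refs
\widestnumber\key{BiLL}

\ref\key AN \by M. Andreatta and C. Novelli \paper Manifolds polarized by vector bundles \jour Ann. Mat. Pura Appl. \vol 186 \yr 2007 \pages 281--288 \endref

\ref\key BiLL \by A. Biancofiore, A. Lanteri and E. L. Livorni \paper Ample and spanned vector bundles of sectional genera three \jour Math. Ann. \vol 291 \yr 1991 \pages 87--101 \endref

\ref\key Fj1 \by T. Fujita \paper On the structure of polarized manifolds with total deficiency one, I \jour J. Math. Soc. Japan \vol 32 \yr 1980 \pages 709--725 \endref

\ref\key Fj2 \by T. Fujita \paper On polarized manifolds whose adjoint bundles are not semipositive \inbook Algebraic Geometry, Sendai 1985, Adv. Stud. Pure Math. 10 \yr 1987 \pages 167--178 \endref

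\ref\key Fj3 \by T. Fujita \paper Ample vector bundles of small $c_1$-sectional genera \jour J. Math. Kyoto Univ. \vol 29 \yr 1989 \pages 1--16 \endref

\ref\key FI \by Y. Fukuma and H. Ishihara \paper A generalization of curve genus for ample vector bundles, II \jour Pacific J. Math. \vol 193 \yr 2000 \pages 307--326 \finalinfo numbering as in arXiv:alg-geom/9709023 \endref

\ref\key FuL \by W. Fulton and R. Lazarsfeld \paper Positive polynomials for ample vector bundles \jour Ann. of Math. \vol 118 \yr 1983 \pages 35--60 \endref

\ref\key H \by R. Hartshorne \book Ample Subvarieties of Algebraic Varieties \bookinfo Lecture Notes in Math. 156 \publ Springer \yr 1970 \endref

\ref\key I \by H. Ishihara \paper A generalization of curve genus for ample vector bundles, I \paperinfo arXiv:alg-geom/9709024 \endref

\ref\key KO \by S. Kobayashi and T. Ochiai \paper Characterizations of complex projective spaces and hyperquadrics \jour J. Math. Kyoto Univ. \vol 13 \yr 1973 \pages 31--47 \endref

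\ref\key KM \by J. Koll\'ar and S. Mori \book Birational Geometry of Algebraic Varieties \publ Cambridge Univ. Press \yr 1998 \endref

\ref\key LM1 \by A. Lanteri and H. Maeda \paper Ample vector bundles with sections vanishing on projective spaces or quadrics \jour Internat. J. Math. \vol 6 \yr 1995 \pages 587--600 \endref

\ref\key LM2 \by A. Lanteri and H. Maeda \paper Geometrically ruled surfaces as zero loci of ample vector bundles \jour Forum Math. \vol 9 \yr 1997 \pages 1--15 \endref

\ref\key O \by M. Ohno \paper Classification of generalized polarized manifolds by their nef values \paperinfo arXiv:math/0503119 \endref

\ref\key OSS \by C. Okonek, M. Schneider and H. Spindler \book Vector Bundles on Complex Projective Spaces \bookinfo Progress in Math. 3 \publ Birkh\"auser \yr 1980 \endref

\ref\key PSW \by T. Peternell, M. Szurek and J. A. Wi\'sniewski \paper Fano manifolds and vector bundles \jour Math. Ann. \vol 294 \yr 1992 \pages 151--165 \endref

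\ref\key S \by A. J. Sommese \paper Submanifolds of Abelian varieties \jour Math. Ann. \vol 233 \yr 1978 \pages 229--256 \endref

\ref\key W \by J. A. Wi\'sniewski \paper On contractions of extremal rays of Fano manifolds \jour J. Reine Angew. Math. \vol 417 \yr 1991 \pages 141--157 \endref

\endRefs

\enddocument
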